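# A 17.4-Approximation for Facility Location with General Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 17.4-approximation for metric facility location with arbitrary lower bounds. The best previous ratio was 4000 in general, and 82.6 when all lower bounds are equal. The proof combines a new reduction to universal facility location with a new local-search analysis for that problem. The latter also improves the ratio for capacitated and universal facility location with unit demands from 5 to 4.61.

## 1. Introduction

An instance of *lower-bounded facility location* (LBFL) consists of facilities $F$ and clients $C$ in a metric $d$, in which distinct points may be co-located. Facility $i$ has an opening cost $f_i\ge0$ and an integer lower bound $B_i\ge 0$. We must open facilities and assign every client to one, so that each open facility $i$ receives at least $B_i$ clients. The goal is to minimize the opening cost plus the total assignment distance.

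In *universal facility location* (UniFL) [14], we are given facilities $I$ and $N$ unit demands in a metric. Facility $i$ has a nondecreasing cost function $g_i:\{0,\dots,N\}\to\mathbb Q_{\ge0}\cup\{\infty\}$ with $g_i(0)=0$. We extend it by $g_i(z)=g_i(N)$ for $z>N$. For a capacity vector $u\in\mathbb Z_{\ge0}^I$, let $G(u)=\sum_i g_i(u_i)$. Let $T(u)$ be the minimum cost of assigning all demands with at most $u_i$ at each $i$, or $\infty$ if this is impossible. The goal is to minimize $G(u)+T(u)$. Hard-capacitated facility location (CFL) is a special case.

An *$(\alpha,\beta)$-algorithm* for UniFL is a deterministic polynomial-time algorithm whose output $u$ satisfies
$$G(u)+T(u)\le \alpha\, G(u^*)+\beta\, T(u^*)\qquad\text{for every }u^*.$$

### Previous results

Guha, Meyerson and Munagala [7] and Karger and Minkoff [11] introduced LBFL and gave algorithms that violate the lower bounds by a constant factor. For equal lower bounds, Svitkina [16] gave a 448-approximation, which Ahmadian and Swamy [1] improved to 82.6. For general lower bounds, Li [12] gave a 4000-approximation and remarked that his approach seemed hard to push below 100. To our knowledge, neither 82.6 nor 4000 has been improved.

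For CFL and UniFL, the best known ratio is $5+\varepsilon$, due to Bansal, Garg and Gupta [2, 3]. Friggstad and Wu [5] recently obtained $3+\varepsilon$ for CFL with equal opening costs. They also showed that their algorithm does not beat 5 for general opening costs.

### New results

Let $f^*$ and $c^*$ be the opening and assignment costs of an optimal LBFL solution, so that $\mathrm{OPT}=f^*+c^*$.

**Theorem 1.** *There is a deterministic polynomial-time algorithm for LBFL with general lower bounds that returns a feasible solution of cost at most $6.21f^*+17.4\,c^*$. In particular, it is a $17.4$-approximation.*

This follows from two independent theorems.

**Theorem 2.** *Suppose UniFL has an $(\alpha,\beta)$-algorithm for constants $\alpha\ge\beta\ge1$. Then, for every fixed $\eta>0$, one can find in deterministic polynomial time an LBFL solution of cost at most*
$$(1+\alpha)f^*+(4+2\alpha+\beta)c^*+\eta\,\mathrm{OPT}.$$

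With the algorithm of [3], Theorem 2 alone gives the ratio $19+\varepsilon$. To go further, put
$$\mu=\tfrac43,\qquad \nu=4-\tfrac43\sqrt2=2.11438\ldots$$

**Theorem 3.** *For every fixed rational $\theta\in(0,1]$ and every fixed $\eta>0$, UniFL has an $(\alpha,\beta)$-algorithm with*
$$\alpha=1+\mu+\nu+\ln(1/\theta)+\eta,\qquad \beta=1+2\nu\theta+\eta .$$
*In particular, UniFL and CFL with unit demands have a $4.61$-approximation.*

The running times are polynomial with large exponents, which we have not tried to reduce.

### Tools

Besides standard linear programming, including the ellipsoid method [6], we use two published results.

**Fact A** (Jain, Mahdian, Markakis, Saberi and Vazirani [10]). Given opening costs $f'\ge0$, one can find in polynomial time a nonempty $P\subseteq F$ such that, for every nonempty $O\subseteq F$,
$$f'(P)+\sum_{j\in C}d(j,P)\le f'(O)+2\sum_{j\in C}d(j,O).$$

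**Fact B** (approximate min-wise independence; Indyk [9]). For fixed $\varepsilon>0$, one can list in time $\mathrm{poly}(M)$ a multiset of linear orders of $\{1,\dots,M\}$ with the following property. For every subset $X$ and every $x\in X$, the element $x$ comes first within $X$ in at most a $(1+\varepsilon)/|X|$ fraction of the orders.

Fact B is needed only for derandomization.

### Ideas and credit

From [16, 12] we take the reversal of the roles of clients and facilities, and the forwarding of leftover clients along a forest. Our selection problem is a variant of Li's transportation problem with configurable supplies and demands. There are two main changes.

- We replace the bicriteria solution by a random solution that meets the lower bounds in expectation.
- We forward clients along a weighted random order. This creates no cycles and loses no factor on the transportation cost.

The local search builds on the exchange forests and sibling rerouting of [15, 14, 17], the use of spare capacity in [2], and the gradual rescaling of [13]. A dynamic program for moves involving constantly many special facilities also appears in [5]. The new ingredients are an inequality for fractional reroutings (Lemma 8) and a decomposition that uses the reference solution's extra capacity only about $4/3$ times (Lemma 9).

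## 2. From LBFL to UniFL

This section proves Theorem 2.

Assume $C\neq\emptyset$, and delete all facilities with $B_i>|C|$. The instance is feasible exactly when some facility remains. Replacing each $B_i=0$ by $B_i=1$ does not change the optimum, so assume $B_i\ge1$. Scale all costs to be integers.

A solution of cost zero exists exactly when every maximal set of co-located clients has a co-located free facility whose lower bound it meets. We check this directly, and from now on assume $\mathrm{OPT}\ge1$.

Fix an optimal solution with open set $O$. Let $o(j)$ be the facility serving client $j$, and let $C_o$ be the set of clients served by $o\in O$. Fix a small rational $\varepsilon>0$.

### 2.1 Random anchors

A *configuration* $K=(P,h)$ consists of a nonempty set $P\subseteq F$ of *anchors* and a client $h_v\in C$ for each $v\in P$, called its *hub*. Hubs need not be distinct. Define
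$$r_v=d(v,h_v),\qquad L_j(K)=\sum_{v\in P:\,h_v=j}B_v,$$
$$\Lambda(K)=f(P)+\sum_{j\in C}d(j,P)+2\sum_{v\in P}B_vr_v .$$

**Lemma 4.** *In polynomial time one can compute a distribution on polynomially many configurations such that*
$$\mathbb E\,L_j\le1\quad\text{for all }j\in C,\qquad\qquad \mathbb E\,\Lambda\le f^*+4c^*+\varepsilon .$$

*Proof.* Write $\Lambda^*=f^*+4c^*$. Given prices $\pi\in\mathbb Q^C_{\ge0}$, set
$$f'_i=f_i+B_i\min_{j\in C}\big(2d(i,j)+\pi_j\big),$$
and let $h_i$ be a client attaining the minimum. Since $|C_o|\ge B_o$, we have $f'_o\le f_o+\sum_{j\in C_o}(2d(o,j)+\pi_j)$ for each $o\in O$. Hence $f'(O)\le f^*+2c^*+\pi(C)$. Fact A therefore yields a configuration $K$ with
$$\Lambda(K)+\sum_j\pi_j\big(L_j(K)-1\big)\le \Lambda^*. \tag{1}$$

We turn this oracle into a distribution by the method of Carr and Vempala [4]. For a number $z$, consider the system
$$\pi\ge0,\qquad \Lambda(K)+\sum_j\pi_j\big(L_j(K)-1\big)\ge z\quad\text{for all }K .$$
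Run the ellipsoid method on it. At a query point $\pi\ge0$, call the oracle. Use the returned constraint if $\pi$ violates it, and abort otherwise.

A run that does not abort produces a polynomial-size family $\mathcal K$ whose constraints, together with $\pi\ge0$, are infeasible. That is,
$$\max_{\pi\ge0}\ \min_{K\in\mathcal K}\Big[\Lambda(K)+\sum_j\pi_j(L_j(K)-1)\Big]<z .$$
By LP duality, the left side is the minimum of $\mathbb E\Lambda$ over distributions on $\mathcal K$ with $\mathbb E L_j\le1$ for all $j$. We can compute a minimizing distribution.

By (1), a run with $z>\Lambda^*$ never aborts. The run with $z=0$ must abort, because $\pi=0$ is feasible. Binary search over multiples of $\varepsilon$ thus finds a $z$ whose run succeeds while the run for $z-\varepsilon$ aborts. This $z$ is at most $\Lambda^*+\varepsilon$. ∎

### 2.2 The selection problem

Fix a configuration $K=(P,h)$. We first choose a well-separated subset $V\subseteq P$.

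Start with $V=\emptyset$ and scan the anchors by nondecreasing $r_v$. If some $v'$ already in $V$ has $d(v,v')\le2r_v$, make it the *parent* $p(v)$ of $v$. Otherwise add $v$ to $V$. At the end,
$$d(v,v')>2\max\{r_v,r_{v'}\}\qquad\text{for all distinct }v,v'\in V. \tag{2}$$

Now fix a linear order $\prec$ on $V$. For each $v\in V$ except the first, let $p(v)$ be the nearest anchor of $V$ that precedes $v$. Each $v\in V$ has the following options.

| Option | Available | Requirement | Cost |
|---|---|---|---|
| keep | always | $B_v$ | $0$ |
| replace by $i\in F$ | if $B_i<B_v$ | $B_i$ | $f_i+B_v\,d(h_v,i)$ |
| close | if $v$ is not first | $0$ | $B_v\big(d(v,p(v))-2r_v\big)$ |

All option costs are nonnegative, by (2).

A *selection* chooses one option for each $v\in V$, and reserves pairwise disjoint sets $R_v\subseteq C$ whose sizes equal the chosen requirements. Its *option cost* $G$ is the sum of the costs of the chosen options. Its *transport cost* is $T=\sum_{v\in V}\sum_{j\in R_v}d(j,h_v)$.

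**Lemma 5.** *Using an $(\alpha,\beta)$-algorithm for UniFL, one can find a selection with $G+T\le\alpha G'+\beta T'$ for every selection with costs $G',T'$.*

*Proof.* Build a UniFL instance as follows.

- For each $v\in V$, place $B_v$ unit demands at $h_v$. Call them the *tokens* of $v$.
- At each client, place a free facility of capacity one.
- For each $v\in V$, place a facility $[v]$ at $h_v$. Its cost for capacity $z$ is the least cost of an option of $v$ with requirement at most $B_v-z$, or $\infty$ if there is none.

A selection gives a UniFL solution in which neither cost is larger: match $|R_v|$ tokens of $v$ to $R_v$, and send the rest to $[v]$.

Conversely, take a UniFL assignment of finite cost. The load of $[v]$ is at most $B_v$. So if $[v]$ serves a token of some $v'\ne v$, then a token of $v$ is served by some facility $i\neq[v]$. Exchange the assignments of these two tokens. All loads are unchanged. The assignment cost does not increase, since
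$$d(h_{v'},i)\le d(h_{v'},h_v)+d(h_v,i).$$
Each exchange increases the number of tokens served by their own anchor's facility. After polynomially many exchanges, each $[v]$ serves only tokens of $v$.

If $[v]$ now has load $z$, the other $B_v-z$ tokens of $v$ are matched to clients. Choose the option that defines the cost of $[v]$ at $z$, and reserve the required number of those clients. This is a selection, and neither cost has increased. ∎

**Lemma 6.** *A selection with costs $G,T$ can be converted in polynomial time into a feasible LBFL solution of cost at most $\Lambda(K)+G+T$.*

*Proof.* We move clients through the metric and pay for the distance travelled. By the triangle inequality, this bounds the final assignment cost.

Move each client of $R_v$ to $h_v$, and each unreserved client to its nearest anchor in $P$. This costs at most $T+\sum_jd(j,P)$. Put $R_v=\emptyset$ for $v\in P\setminus V$.

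Process the anchors of $P\setminus V$ first, and then those of $V$ in reverse order. Thus every anchor is processed before its parent. When $v$ is processed, let $X_v$ be the set of unreserved, unassigned clients currently held by $v$.

If $|X_v|+|R_v|\ge B_v$, open $v$ and assign $X_v\cup R_v$ to it. This costs at most $f_v+B_vr_v$.

Otherwise $|X_v|+|R_v|<B_v$, so $v$ did not choose *keep*. There are three cases.

- **$v\notin V$.** Move $X_v$ to $p(v)$. This costs at most $2B_vr_v$.
- **$v$ chose *close*.** Move $X_v$ to $p(v)$. This costs at most $B_vd(v,p(v))$, which is $2B_vr_v$ plus the option cost.
- **$v$ chose *replace by $i$*.** Open $i$ and assign $X_v\cup R_v$ to it. This batch has at least $|R_v|=B_i$ clients. The cost is at most $f_i+B_v(r_v+d(h_v,i))$, which is $B_vr_v$ plus the option cost.

The first anchor of $V$ never forwards clients, so every client is eventually assigned. Assignments are never undone, and every opened facility receives a batch that meets its lower bound. If a facility is opened more than once, we merge its batches.

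Processing $v$ costs at most $f_v+2B_vr_v$ plus its option cost, if it has one. Summing over $P$ proves the lemma. ∎

### 2.3 A cheap selection exists

Make $B_v$ copies of each $v\in V$. Order the copies by a uniformly random member of the family in Fact B, and let $\prec$ order the anchors by their first copies. For every $v\in W\subseteq V$,
$$\Pr[v\text{ is first in }W]\le(1+\varepsilon)\frac{B_v}{\sum_{v'\in W}B_{v'}}. \tag{3}$$

For $v\in P$, define $q_v=d(h_v,o(h_v))$ and $\Delta_v=r_v+q_v$.

**Lemma 7.** *For each order $\prec$ there is a selection, with costs $G',T'$, such that*
$$\mathbb E_\prec[\alpha G'+\beta T']\le\alpha f^*+\beta c^*+\alpha\sum_{v\in P}B_v(2q_v+\varepsilon\Delta_v).$$

*Proof.* Partition $V$ into the groups $V_o=\{v\in V:h_v\in C_o\}$ for $o\in O$. Every $v\in V_o$ has $d(v,o)\le\Delta_v$. Consider a nonempty group $V_o$, and let $\ell$ be its first anchor.

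If $B_\ell\le B_o$, then $\ell$ chooses *keep*. Otherwise it chooses *replace by $o$*. In both cases its option costs at most $f_o+B_\ell q_\ell$ and has requirement $\min\{B_\ell,B_o\}$. Reserve that many clients of $C_o$. Their transport cost is at most $\sum_{j\in C_o}d(j,o)+B_\ell q_\ell$. Reservations for different groups are disjoint.

Every other $v\in V_o$ chooses *close*. Since $\ell\prec v$, this option is available and costs at most $B_v(\Delta_v+\Delta_\ell-2r_v)$.

For $v=\ell$, the expression $B_v(\Delta_v+\Delta_\ell-2r_v)$ equals $2B_\ell q_\ell$. As $\alpha\ge\beta$, the group therefore contributes at most
$$\alpha f_o+\beta\sum_{j\in C_o}d(j,o)+\alpha\sum_{v\in V_o}B_v(\Delta_v+\Delta_\ell-2r_v)$$
to $\alpha G'+\beta T'$.

The groups do not depend on the order, so (3) gives
$$\Big(\sum_{v\in V_o}B_v\Big)\,\mathbb E\,\Delta_\ell\le(1+\varepsilon)\sum_{v\in V_o}B_v\Delta_v .$$
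Now use $2\Delta_v-2r_v=2q_v$ and sum over the groups. ∎

**Proof of Theorem 2.** For every configuration in the support of the distribution of Lemma 4, and every order from Fact B, apply Lemmas 5 and 6. Return the cheapest solution found.

Taking expectations over the configuration, we have
$$\mathbb E\sum_{v\in P}B_vq_v=\sum_{j\in C}\mathbb E[L_j]\,d(j,o(j))\le c^*,$$
$$\mathbb E\sum_{v\in P}B_v\Delta_v\le c^*+\tfrac12\mathbb E\Lambda=O(\mathrm{OPT}).$$
By Lemmas 4–7, the expected cost of the solutions found is at most
$$(f^*+4c^*+\varepsilon)+\alpha f^*+\beta c^*+2\alpha c^*+O(\varepsilon)\,\mathrm{OPT}.$$
The cheapest solution costs no more. Since $\mathrm{OPT}\ge1$, a sufficiently small $\varepsilon$ proves the theorem. ∎

## 3. Local search for UniFL

This section proves Theorem 3. Its notation is independent of Section 2.

Fix a rational $\varepsilon\in(0,1/150]$. Let $k=\lceil1/\varepsilon\rceil+5$ and $\Psi=G+T$.

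Call $u$ *tight* if $\sum_iu_i=N$. A vector of finite cost can be made tight without increasing $G$ or $T$, by replacing it with the loads of an optimal assignment.

### 3.1 The moves

A *move* from a tight vector $u$ consists of:

- a vector $z\in\{0,\dots,N\}^I$ with at most $k$ nonzero entries;
- a nonnegative integer matrix $(w_{ii'})_{i,i'\in I}$ with $\sum_{i'}w_{ii'}\le u_i$ for all $i$, whose support, viewed as a graph on $I$, has a vertex cover of size at most $k$.

The move adds the capacity $z$ and then shifts $w_{ii'}$ units of capacity from $i$ to $i'$. The result is
$$u'_i=u_i+z_i+\sum_{i'}(w_{i'i}-w_{ii'}).$$
The *estimate* of the move is
$$G(u')+T(u+z)+\sum_{i,i'}w_{ii'}d(i,i').$$
Shifting one unit of capacity from $i$ to $i'$ raises $T$ by at most $d(i,i')$, because the demand using that unit can follow it. So the estimate is at least $\Psi(u')$.

A move of minimum estimate can be found in polynomial time. Enumerate $z$, the cover $H$, and the entries of $w$ inside $H$. Compute $T(u+z)$ by minimum-cost flow. Then process the facilities outside $H$ by dynamic programming.

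The state records the totals sent and received so far by each member of $H$. These are at most $2k$ integers in $\{0,\dots,N\}$. A facility outside $H$ has at most $2k$ incident entries, which determine its new capacity and its contribution to the estimate; we try all their admissible values. The final state determines the capacities in $H$ and whether their constraints hold.

Call a tight vector $u$ of finite cost *stable* if no move has estimate below $\Psi(u)-\xi$, where $\xi=\varepsilon\Psi(u)/|I|$.

While $u$ is not stable, local search applies a best move and makes the result tight. Each step multiplies $\Psi$ by at most $1-\varepsilon/|I|$. As the input is rational, the search takes polynomially many steps. For a starting vector, give each facility its largest finite-cost capacity in $\{0,\dots,N\}$ and make the vector tight. This works whenever any vector has finite cost.

### 3.2 Comparison with a reference solution

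Let $u$ be stable, and let $u^*$ be any tight vector of finite cost. Write $G,T,\Psi$ for the costs of $u$, and $G^*,T^*$ for those of $u^*$. Define
$$S=\{s:u_s>u_s^*\},\qquad R=\{t:u_t<u^*_t\},\qquad x_i=|u_i-u_i^*|.$$
For $s\in S$ and $t\in R$, define the nonnegative numbers
$$D_s=g_s(u_s)-g_s(u^*_s),\qquad A_t=g_t(u^*_t)-g_t(u_t),\qquad \lambda_t=A_t/x_t .$$
With $A=\sum_tA_t$, we have
$$G-G^*=\sum_{s\in S}D_s-A,\qquad A\le G^*. \tag{4}$$

Take optimal assignments $\tau$ for $u$ and $\tau^*$ for $u^*$. Draw an arc $\tau(j)\to\tau^*(j)$ for each demand $j$. These arcs decompose into cycles and paths from $S$ to $R$, with $x_s$ paths starting at $s$ and $x_t$ paths ending at $t$.

The distance between the ends of a path is at most the sum of $d(j,\tau(j))+d(j,\tau^*(j))$ over its arcs. Hence there is a flow $y\in\mathbb R_{\ge0}^{S\times R}$ with
$$\sum_ty_{st}=x_s,\qquad\sum_sy_{st}=x_t,\qquad\sum_{s,t}y_{st}d(s,t)\le T+T^*. \tag{5}$$
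Choose $y$ to be a minimum-cost vertex of this transportation polytope, so that its support is a forest.

To *switch* a path or cycle is to reassign its demands according to $\tau^*$. Its *gain* is the resulting decrease in assignment cost. Cycles have nonpositive gain, since $\tau$ is optimal. Let $\gamma_t$ be the total gain of the paths ending at $t$. Then $\sum_t\gamma_t\ge T-T^*$.

Let $z$ be an integer vector supported on $R$ with $0\le z_t\le x_t$. Switching the $z_t$ paths of largest gain ending at each $t$ shows that
$$T(u+z)\le T-\sum_{t\in R}\frac{z_t}{x_t}\gamma_t. \tag{6}$$

Define $\sigma_t=\max\{0,A_t-\gamma_t\}$ and $\sigma=\sum_t\sigma_t$. By (6), the move that only adds $x_t$ units at $t$ has estimate at most $\Psi+A_t-\gamma_t$. Stability gives $A_t-\gamma_t\ge-\xi$, so $\sigma_t\le A_t-\gamma_t+\xi$. Summing over $t$,
$$0\le\sigma\le A-T+T^*+\varepsilon\Psi. \tag{7}$$

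### 3.3 Fractional plans

A *plan* for $X\subseteq S$ is a matrix $w\in\mathbb R_{\ge0}^{X\times R}$ such that:

- $\sum_tw_{st}=x_s$ for each $s\in X$;
- $w_t:=\sum_sw_{st}\le x_t$ for each $t\in R$;
- the support of $w$ has a vertex cover of size at most $k$.

Its *price* is
$$\operatorname{price}(w)=\sum_{s,t}w_{st}\big(d(s,t)+\lambda_t\big)+\sum_{t:\,w_t>0}\Big(1-\frac{w_t}{x_t}\Big)\sigma_t .$$

**Lemma 8.** *Every plan $w$ for $X$ satisfies $\sum_{s\in X}D_s\le\operatorname{price}(w)+\xi$.*

*Proof.* The plans for $X$ supported within the support of $w$ form a bipartite flow polytope, whose vertices are integral. The price is concave on this polytope, because $\varphi\mapsto\mathbf 1[\varphi>0]-\varphi$ is concave on $[0,1]$ and $\sigma_t\ge0$. Some vertex therefore has price at most that of $w$, and we may assume that $w$ is a vertex.

Call $t$ *partial* if $0<w_t<x_t$. A connected component of the support contains at most one partial facility. Otherwise we could alternately add and subtract a small amount along a path between two of them, with either sign, and $w$ would not be a vertex. Every component with an edge meets the vertex cover. So there are at most $k$ partial facilities.

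Set $z_t=x_t-w_t$ for partial $t$, and $z_i=0$ elsewhere. Then $(z,w)$ is a move. It gives capacity $u^*_s$ to each $s\in X$ and capacity $u_t^*$ to each $t$ with $w_t>0$, and it changes no other capacity. By stability and (6),
$$\sum_{s\in X}D_s\le\xi+\sum_{s,t}w_{st}d(s,t)+\sum_{t:\,w_t>0}\Big[A_t-\Big(1-\frac{w_t}{x_t}\Big)\gamma_t\Big].$$
The bracket equals $w_t\lambda_t+(1-w_t/x_t)(A_t-\gamma_t)$, and $A_t-\gamma_t\le\sigma_t$. ∎

### 3.4 Covering $S$ by cheap plans

**Lemma 9.** *The set $S$ can be partitioned into sets that have plans of total price at most*
$$(\mu+4\varepsilon)A+\nu(T+T^*)+(\nu+1)\sigma .$$

*Proof.* Root each tree in the support of $y$ at a vertex of $R$. For $s\in S$ with parent $t$, define
$$a_s=y_{st},\qquad e_s=x_s-a_s,\qquad p_s=a_s/x_s,\qquad d_s=d(s,t),$$
$$K_s=\sum_{t'\text{ child of }s}y_{st'}\big(d(s,t')+\lambda_{t'}\big),\qquad Z_s=\sum_{t'\text{ child of }s}\sigma_{t'} .$$
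Give $s$ the budget
$$Q_s=\nu\, a_sd_s+\mu\, a_s\lambda_t+\mu K_s+2Z_s .$$
Every edge of the forest occurs in exactly one budget, and every vertex has at most one parent. Since $\mu\le\nu$, (5) gives
$$\sum_{s\in S}Q_s\le\mu A+\nu(T+T^*)+2\sigma. \tag{8}$$

Fix $t\in R$. We will cover its children by plans whose total price is at most the sum of their budgets plus
$$4\varepsilon A_t+(\nu-1)\sigma_t. \tag{9}$$
Summing over $t$ and using (8) then proves the lemma.

**Step 1: labels.** A child $s$ of $t$ will be handled in one of three ways. It may follow the flow $y$ (*direct*), send everything to $t$ (*up*), or divert its flow to $t$ to the children of its siblings (*side*). Put $\kappa_s=1$ if $p_s\le1/2$, and $\kappa_s=3$ otherwise. Define three charges:
$$\begin{aligned}
\operatorname{direct}(s)&=a_s(d_s+\lambda_t)+K_s+Z_s,\\
\operatorname{up}(s)&=x_s(d_s+\lambda_t) &&\text{if }p_s>1/4,\\
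\operatorname{side}(s)&=2a_sd_s+\frac{K_s}{1-p_s}+(\kappa_s+1)Z_s&&\text{if }p_s\le3/4 .
\end{aligned}$$

Clearly $\operatorname{direct}(s)\le Q_s$. We claim that at least one of the other two charges is defined and is at most $Q_s$. Write $p=p_s$, and consider the average
$$\omega\operatorname{up}(s)+(1-\omega)\operatorname{side}(s).$$
The table specifies $\omega\in[0,1]$ and the coefficients of the four terms in this average. An undefined charge always has weight zero.

| Range of $p$ | $\omega$ | $a_sd_s$ | $a_s\lambda_t$ | $K_s$ | $Z_s$ |
|---|---|---|---|---|---|
| $(0,\frac14]$ | $0$ | $2$ | $0$ | $\le\frac43$ | $2$ |
| $(\frac14,\frac12]$ | $\frac{4p-1}3$ | $4-\frac{8p+1/p}3$ | $\le\frac23$ | $\frac43$ | $\le2$ |
| $(\frac12,\frac34]$ | $\frac{4p}3$ | $\le2$ | $\frac43$ | $\le1$ | $\le\frac43$ |
| $(\frac34,1]$ | $1$ | $\le\frac43$ | $\le\frac43$ | $0$ | $0$ |

Since $8p+1/p\ge4\sqrt2$, the average is at most $Q_s$ in every row. This proves the claim.

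Label $s$ *direct* if $a_s>\varepsilon x_t$. There are fewer than $1/\varepsilon$ such children. Label every other child *up* or *side*, choosing a label whose charge is at most $Q_s$.

**Step 2: side children.** Treat $\kappa=1$ and $\kappa=3$ separately. List the side children with $\kappa_s=\kappa$ as $s_1,\dots,s_n$, by nondecreasing $a_s$. Abbreviate the subscript $s_i$ to $i$. By the definition of $\kappa_s$, each satisfies $0<a_i\le\kappa e_i$.

For each $i\le n-\kappa$, form a plan for $\{s_i\}$ as follows.

- Send $y_{s_it'}$ to each child $t'$ of $s_i$.
- For each $l=i+1,\dots,i+\kappa$, send $\frac{a_i}{\kappa e_l}\,y_{s_lt'}$ to each child $t'$ of $s_l$.

The total sent is $e_i+a_i=x_{s_i}$. Since $a_i\le a_l\le\kappa e_l$, each $t'$ receives at most $x_{t'}$. The support is covered by $\{s_i\}$. So this is a plan.

For a child $t'$ of $s_l$, we have $d(s_i,t')\le d_i+d_l+d(s_l,t')$. Using $a_i\le a_l$, the price is thus at most
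$$\big[a_id_i+K_i+Z_i\big]+\sum_{l=i+1}^{i+\kappa}\Big[\frac{a_l}{\kappa}\Big(d_l+\frac{K_l}{e_l}\Big)+Z_l\Big].$$
Charge the first bracket to $s_i$, and each later bracket to the corresponding $s_l$. A child $s$ receives at most one bracket of the first kind and at most $\kappa$ of the second kind. One of the first kind and $\kappa$ of the second sum to exactly $\operatorname{side}(s)$.

The last $\min\{n,\kappa\}$ children in the list have no plan yet. Call them *leftover*. The two lists have at most four leftover children in total. A leftover child $s$ has received no bracket of the first kind, and $\operatorname{direct}(s)$ exceeds that bracket by $a_s\lambda_t\le\varepsilon A_t$. Therefore
$$\text{(total price in Step 2)}+\sum_{s\text{ leftover}}\operatorname{direct}(s)\ \le\sum_{s\text{ labelled side}}\operatorname{side}(s)+4\varepsilon A_t. \tag{10}$$

**Step 3: the remaining children.** Start one plan containing all direct and leftover children, each sending its flow according to $y$. This respects all the bounds $x_{t'}$.

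Add the up children one at a time, each sending all $x_s$ units to $t$. Whenever the next child would raise the load on $t$ above $x_t$, start a new plan with that child. An up child has $x_s<4a_s\le4\varepsilon x_t$, so it always fits in a new plan.

Each of these plans has its support covered by $t$ together with the direct and leftover children. This cover has at most $k$ vertices.

The total load on $t$ over these plans is at most $4\sum_{s\text{ child of }t}a_s\le4x_t$. Every plan except the last has load above $(1-4\varepsilon)x_t$. There are at most four such plans, since $5(1-4\varepsilon)>4$. So the terms involving $\sigma_t$ in the prices sum to at most
$$(1+16\varepsilon)\sigma_t\le(\nu-1)\sigma_t .$$

All other terms in these prices are bounded by the charges $\operatorname{direct}(s)$ of the direct and leftover children and the charges $\operatorname{up}(s)$ of the up children. Together with (10), the total price of Steps 2 and 3 is at most the sum of the children's budgets plus (9). ∎

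**Lemma 10.** *If $u$ is stable, then for every $u^*$ of finite cost,*
$$\big(1-(\nu+2)\varepsilon\big)\Psi\le(1+\mu+\nu+4\varepsilon)G^*+(1+2\nu)T^*, \tag{11}$$
$$T\le T^*+G^*+\varepsilon\Psi. \tag{12}$$

*Proof.* We may assume that $u^*$ is tight. Inequality (12) follows from (7) and $A\le G^*$.

For (11), apply Lemma 8 to the plans of Lemma 9, of which there are at most $|I|$. Using (4) and then (7),
$$\begin{aligned}
\Psi&\le G^*+(\mu-1+4\varepsilon)A+(\nu+1)T+\nu T^*+(\nu+1)\sigma+\varepsilon\Psi\\
&\le G^*+(\mu+\nu+4\varepsilon)A+(2\nu+1)T^*+(\nu+2)\varepsilon\Psi .
\end{aligned}$$
Finally use $A\le G^*$. ∎

### 3.5 Gradual rescaling

**Proof of Theorem 3.** Choose rationals $\theta=\theta_0<\theta_1<\dots<\theta_m=1$ with gaps at most $\varepsilon$, taking $m=0$ if $\theta=1$. Multiplying all distances by $\theta_i$ gives a UniFL instance with objective $\Psi_i=G+\theta_iT$.

Compute a vector $u^0$ that is stable for $\Psi_0$. For $i=1,\dots,m$, run local search for $\Psi_i$ starting from $u^{i-1}$, and call the result $u^i$. Output $u^m$.

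Fix $u^*$ of finite cost, and write $\psi_i=\Psi_i(u^i)$. Hidden constants below depend only on $\theta$. By (11),
$$\psi_0\le(1+\mu+\nu)G^*+(1+2\nu)\theta T^*+O(\varepsilon)(G^*+T^*).$$
Local search never increases its objective. Hence (12), applied to the instance scaled by $\theta_i$, gives
$$\psi_{i+1}\le\psi_i+(\theta_{i+1}-\theta_i)T(u^i)\le\psi_i+(\theta_{i+1}-\theta_i)\Big(T^*+\frac{G^*+\varepsilon\psi_i}{\theta_i}\Big).$$

The first inequality and $T(u^i)\le\psi_i/\theta_i$ show that $\psi_i/\theta_i$ is nonincreasing. So the terms containing $\varepsilon\psi_i$ sum to at most $\varepsilon\psi_0/\theta$. Comparing a Riemann sum with its integral,
$$\sum_{i<m}\frac{\theta_{i+1}-\theta_i}{\theta_i}\le\ln\frac1\theta+\frac\varepsilon\theta .$$
It follows that
$$\psi_m\le\Big(1+\mu+\nu+\ln\frac1\theta\Big)G^*+(1+2\nu\theta)T^*+O(\varepsilon)(G^*+T^*).$$
A sufficiently small $\varepsilon$ gives the claimed $(\alpha,\beta)$-algorithm.

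For $\theta=0.853$ and small $\eta$, both $\alpha$ and $\beta$ are below $4.608$. This gives the $4.61$-approximation. ∎

## 4. Proof of Theorem 1

Apply Theorem 3 with $\theta=0.47$ and small $\eta$. Since
$$1+\mu+\nu+\ln(1/0.47)=5.2027\ldots,\qquad 1+0.94\,\nu=2.9875\ldots,$$
UniFL has a $(5.203,\,2.988)$-algorithm. Theorem 2 with $\eta=0.005$ then gives a feasible LBFL solution of cost at most
$$6.203f^*+17.394\,c^*+0.005\,\mathrm{OPT}\ \le\ 6.21f^*+17.4\,c^*. \qquad∎$$

**Remark.** Fact A is used only in Lemma 4. If its factor 2 is replaced by $\rho$, the constant 4 in Theorem 2 becomes $2+\rho$.

A recent preprint of Hajiaghayi, Mahdian and Mirrokni [8], building on work of OpenAI on $k$-median, gives a deterministic rounding for the standard uncapacitated facility location LP. Its cost is at most the fractional opening cost plus $1+2/e$ times the fractional connection cost. Minimizing this weighted objective over the LP and rounding gives Fact A with $\rho=1+2/e$. Using that result lowers our ratio to $17.13$. Theorems 1–3 do not depend on it.
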